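\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\theoremstyle{definition}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\HH{\mathbb H}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cT{\mathcal T}\def\cU{\mathcal U}
\def\mg{\mathfrak m}\def\kg{\mathfrak k}\def\su{\mathfrak{su}}\def\slg{\mathfrak{sl}}
\def\Pic{\mathrm{Pic}}\def\vol{\mathrm{vol}}\def\id{\mathrm{id}}\def\diag{\mathrm{diag}}
\def\Tan{\mathrm T}\def\db{\bar\partial}

\begin{document}

\title[A short proof of the holomorphic model theorem]{A short proof of the holomorphic model theorem for circles of reducible instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

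\begin{abstract}
Let $\cT$ be a circle of regular reductions in a moduli space of $\mathrm{PU}(2)$-instantons on a Gauduchon surface with $p_g=0$ and $b_1=1$. Teleman proved that, near its boundary, the blowup of the moduli space at $\cT$ is diffeomorphic to a blowup flip passage, and that the diffeomorphism is holomorphic in the interior.

We give a shorter proof. One complex gauge fixing defines a holomorphic map on an open set of the affine space of semiconnections. The Chern--Weil formula shows that, on instantons, this map satisfies the equation of the flip passage up to an error of order three. A rescaling removes the error.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Circles of reductions and the blowup moduli space}\label{circles}

Let $X$ be a compact connected complex surface with $p_g(X)=0$ and $b_1(X)=1$. Let $g$ be a Gauduchon metric on $X$, so that its fundamental form satisfies $\partial\db\omega=0$. Fix a Hermitian rank 2 bundle $(E,h)$ and a holomorphic structure $\cD$ on $\det(E)$, with Chern connection $a$. Denote by $\cA$ the space of unitary connections on $E$ with determinant $a$. An \emph{instanton} is a connection $A\in\cA$ whose trace-free curvature is anti-self-dual. The moduli space $\cM=\cM_a^{\rm ASD}(E)$ is the quotient of the set of instantons by $\Gamma(X,\mathrm{SU}(E))$. We write $H^i_A$ for the cohomology of the deformation complex
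$$\Omega^0(\su(E))\xrightarrow{d_A}\Omega^1(\su(E))\xrightarrow{d_A^+}\Omega^2_+(\su(E)),$$
and call $A$ \emph{regular} if $H^2_A=0$.

The Kobayashi--Hitchin correspondence $A\mapsto\db_A$ identifies the irreducible part of $\cM$, as a real analytic space, with the complex space of stable holomorphic structures on $E$ with determinant $\cD$ (\cite{Bu}, \cite[Chapter 4]{LT}). We need only the infinitesimal description of this complex structure.
\begin{itemize}
\item[(KH)] Near the class of a regular irreducible instanton $A$, the space $\cM$ is a complex manifold. The map $[\dot A]\mapsto[\dot A^{0,1}]$ is a complex linear isomorphism from its tangent space $H^1_A$ onto the Dolbeault group $H^1(\slg(E),\db_A)$.
\end{itemize}

Let $c$ be the Chern class of a line subbundle of $E$, assume $2c\ne c_1(E)$, and put $\lambda=\{c,c_1(E)-c\}$. The instantons having a parallel line subbundle of class $c$ form a circle $\cT_\lambda\subset\cM$. \emph{We assume throughout that these instantons are regular.} Choose one of them, $A_0$, with parallel splitting $E=L\oplus L^\perp$ and $c_1(L)=c$. Choose a point $x_0\in X$ and a smooth map $u:X\to S^1$ which represents a generator of $H^1(X,\Z)$ and satisfies $u(x_0)=1$. Put
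$$\tau:=\diag(1,-1),\qquad \vartheta:=-u^{-1}du,\qquad A_z:=A_0+z\vartheta\tau\quad(z\in\C).$$
Since $\vartheta$ is closed, all the $A_z$ have the same curvature. They are unitary for real $z$, and $t\mapsto[A_t]$ identifies $\R/\Z$ with $\cT_\lambda$. The group $G:=\Z\times S^1$ acts on connections through the gauge transformations $\pm\diag(\zeta^{1/2}u^n,\zeta^{-1/2}u^{-n})$, and $(n,\zeta)\cdot A_z=A_{z+n}$.

\begin{dt}\label{slice}
A \emph{slice} is a $G$-invariant finite dimensional submanifold $\tilde Z\subset\cA$ which consists of regular instantons, contains the line $\{A_t\}_{t\in\R}$, and has the following properties, where $Z:=\tilde Z/\Z$.
\begin{itemize}
\item[(S1)] The natural map $\Tan_{A_t}\tilde Z\to H^1_{A_t}$ is an isomorphism for every $t\in\R$.
\item[(S2)] $S^1$ acts freely on the complement of the fixed circle $\R/\Z\subset Z$. The map $Z/S^1\to\cM$ is an open topological embedding. Away from the fixed circle it is a diffeomorphism onto an open set of irreducible instantons.
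\end{itemize}
\end{dt}

Slices exist by standard Donaldson theory (see Section \ref{existence}). Let $N$ be the normal bundle of the fixed circle in $Z$, with the complex structure for which $S^1$ acts by scalars. The spherical blowup $\hat Z$ is obtained by passing to polar coordinates in $N$; it is functorial under diffeomorphisms \cite{AK}. The quotient $\hat Z/S^1$ is a manifold with boundary $\cP_\lambda:=\P(N)$. Replacing $Z/S^1\subset\cM$ by $\hat Z/S^1$ gives the \emph{blowup moduli space} $\hat\cM_\lambda$. This space was introduced in \cite[Section 1.4.2]{Te1}, and it is defined in \cite[Section 3.3]{Te2} in the way just described, using one particular slice. Our proof applies to every slice.

\subsection{Flip passages and the holomorphic model theorem}\label{flips}

Since $b_1(X)=1$, the natural map $H^1(X,\C)\to H^1(X,\mathcal O_X)$ is an isomorphism. Hence $\Pic^c(X)\simeq\C^*$, and the degree $\deg_g\cL=\frac{i}{2\pi}\int_XF_\cL\wedge\omega$ is not constant on it (\cite[Section IV.2]{BHPV}, \cite[Section 1.3]{LT}). Put
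$$f(\cL):=\pi\big(\deg_g\cL-\tfrac12\deg_g\cD\big),\qquad T:=f^{-1}(0),\qquad B:=f^{-1}(-\varepsilon,\varepsilon),$$
where $f$ is defined on $\Pic^c(X)$. The map $k_\lambda(\cL):=[\cL\oplus(\cD\otimes\cL^\vee)]$ identifies the circle $T$ with $\cT_\lambda$.

Let $\mathscr L$ be the Poincar\'e bundle on $\Pic^c(X)\times X$, normalized to be the constant line $L_{x_0}$ along $\Pic^c(X)\times\{x_0\}$. Put $\mathscr L':=\mathscr L^{\otimes2}\otimes p_2^*\cD^\vee$ and $\mathscr L'':=\mathscr L'^\vee$. For small $\varepsilon>0$ the sheaves
$$\cH':=R^1p_{1*}\mathscr L',\qquad\cH'':=R^1p_{1*}\mathscr L''$$
are holomorphic vector bundles over the annulus $B$, with fibers $H^1(\mathscr L'_l)$ and $H^1(\mathscr L''_l)$. For $l\in T$, give $\mathscr L'_l$ and $\mathscr L''_l$ the Hermite--Einstein metrics which agree at $x_0$ with those induced by $h$. Each cohomology class then has a unique Dolbeault representative annihilated by $\Lambda\partial$ (Lemma \ref{harmonic}). The $L^2$-norms of these representatives define Hermitian metrics on $\cH'_T:=\cH'|_T$ and $\cH''_T:=\cH''|_T$. Extend these metrics to $B$ in any smooth way.

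Let $\C^*$ act on $\cH:=\cH'\oplus\cH''$ by $\zeta\cdot(y',y'')=(\zeta y',\zeta^{-1}y'')$. We regard $f$ as a function on $\cH$ and $B$ as the zero section, and we put
$$q(y):=\tfrac12\big(\|y''\|^2-\|y'\|^2\big),\qquad Y:=\{y\in\cH\mid f(y)=q(y)\}.$$
Then $Y$ is a smooth $S^1$-invariant hypersurface with fixed locus $T$. The \emph{blowup flip passage} is the quotient $\hat Q:=\hat Y/S^1$ of its spherical blowup at $T$. Its boundary is $\P(\cH'_T\oplus\bar\cH''_T)$. Its interior $(Y\setminus T)/S^1$ is an open subset of the possibly non-Hausdorff complex manifold $(\cH\setminus B)/\C^*$, and this defines its complex structure. Multiplying $f$ by a positive constant changes $Y$ only by a dilation of the fibers, so the normalization of the degree is immaterial.

The purpose of this article is to give a new proof of the following result.

\begin{thry}[Teleman {\cite[Theorem 1.1]{Te2}}]\label{main}
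There is a diffeomorphism $\chi:O\to\mathcal O_\lambda$ from an open neighborhood of $\partial\hat Q$ in $\hat Q$ onto an open neighborhood of $\cP_\lambda$ in $\hat\cM_\lambda$ with the following properties.
\begin{enumerate}
\item On the boundary, $\chi$ is an isomorphism of smooth projective bundles $\P(\cH'_T\oplus\bar\cH''_T)\to\cP_\lambda$ covering $k_\lambda:T\to\cT_\lambda$.
\item On the interior, $\chi$ is a biholomorphism $O\setminus\partial\hat Q\to\mathcal O_\lambda\setminus\cP_\lambda$.
\end{enumerate}
\end{thry}

The theorem is applied in \cite{Te3} to compute the homological boundaries of analytic cycles in moduli spaces on class VII surfaces. See also \cite{BTT}.

\subsection{The method and its relation to earlier work}

The proof in \cite{Te2} goes from the model to the instantons. It constructs a space of integrable semiconnections along $T$ and linearizes it. It then moves this space, by implicitly defined complex gauge transformations, onto a second auxiliary space on which the Hermite--Einstein equation holds up to a scalar obstruction. The delicate step is to compute the Hessian of this obstruction through all these maps. In the K\"ahler case, the local study of Hermite--Einstein connections in \cite{CT} goes in the same direction.

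We go from the instantons to the model. We construct a holomorphic map $K$ with values in $\cH$, defined on an open set of the affine space of \emph{all} semiconnections. Small complex gauge transformations change $K$ only by the $\C^*$-action. This has two consequences.
\begin{itemize}
\item The induced map on the moduli space is automatically holomorphic. Neither the integrability equation nor the Hermite--Einstein equation has to be solved, and no auxiliary moduli space appears.
\item The Hessian is read off from an exact identity. An affine function $\mu$ on the space of semiconnections equals a quadratic form on the instantons, by the Chern--Weil formula. The Gauduchon condition gives $f\circ K=\mu$ up to order three, without any formula for the second derivative of the gauge fixing.
\end{itemize}

Several ingredients come from earlier work. Complex gauge fixing followed by harmonic projection is Kuranishi's method; see \cite[Section 6.4]{DK}, and \cite[Section 2]{BS}, where it is applied to non-integrable semiconnections and used to study polystable bundles on K\"ahler manifolds. The gauge condition $\Lambda\partial\alpha=0$ and Lemma \ref{linear} follow \cite{LT} and \cite{Te2}. The idea of continuing the operators holomorphically from the circle to the annulus is taken from \cite[Section 3.2]{Te2}, where the Gauduchon condition also produces the decisive cancellation. Section \ref{rescaling} is a condensed form of the rescaling argument of \cite[Section 2.2]{Te2}. Identity \eqref{CW} is the formula behind the Kobayashi--L\"ubke stability theorem \cite[Chapter V]{Ko}. No result of \cite{Te2} is used in the proof.

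\section{Maps which satisfy the equation of a flip passage to second order}\label{rescaling}

This section is finite dimensional. Along the zero section we use the canonical splitting $\Tan_x\cH=\Tan_xB\oplus\cH_x$.

\begin{pr}\label{rescale}
Let $Z$ be an $S^1$-manifold with fixed locus $T$, the action being free on $Z\setminus T$. Let $K:Z\to\cH$ be a smooth equivariant map with $K|_T=\id$. Suppose that for every $x\in T$:
\begin{itemize}
\item[(i)] $d_xK$ maps $\Tan_xZ$ isomorphically onto $\Tan_xT\oplus\cH_x$;
\item[(ii)] if $p(s)$ is a smooth path in $Z$ with $p(0)=x$ and $d_xK(\dot p(0))=y\in\cH_x$, then $f(K(p(s)))=s^2q(y)+O(s^3)$.
\end{itemize}
Then the map $[p]\mapsto\C^*\cdot K(p)$, defined for $p\in Z\setminus T$ close to $T$, extends to a diffeomorphism $\kappa$ between open neighborhoods of the boundaries in $\hat Z/S^1$ and $\hat Q$. On the boundary, $\kappa$ is the projectivization of the isomorphism $N\to\cH'_T\oplus\bar\cH''_T$ induced by $dK$, where $N$ is the normal bundle of $T$ in $Z$.
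\end{pr}

\begin{proof}
Write $B=T\times(-\varepsilon,\varepsilon)$ with $f$ as second coordinate. Unitary parallel transport in $\cH'$ and $\cH''$ along the second factor gives an isometric, $\C^*$-equivariant identification $\cH=\cH_T\times(-\varepsilon,\varepsilon)$. Then $Y$ is the graph of $q$ over a neighborhood of $T$ in $\cH_T$. By (i) and Lemma \ref{IFT}, the first component of $K$ identifies a neighborhood of $T$ in $Z$ with a disc bundle in $\cH_T$. Thus
$$K(y)=(y,\phi(y))$$
for a smooth $S^1$-invariant function $\phi$. The polar coordinates $y=rw$, with $r\geq0$ and $w$ in the unit sphere bundle $S(\cH_T)$, are coordinates near the boundary on both $\hat Z$ and $\hat Y$.

By (ii) we have $\phi(rw)=r^2q(w)+O(r^3)$. Taylor's formula with integral remainder gives $\phi(rw)=r^2\psi(r,w)$, where $\psi$ is smooth up to $r=0$ and $\psi(0,w)=q(w)$. Consider the equation
\begin{equation}\label{rho}
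q(e^\rho\cdot w)=\psi(r,w),\qquad\rho\in\R.
\end{equation}
The $\rho$-derivative of the left side is $-\|e^\rho\cdot w\|^2<0$, so there is at most one solution. For $r=0$ the solution is $\rho=0$. By the implicit function theorem and the compactness of $S(\cH_T)$, a solution $\rho(r,w)$ exists for all small $r\geq 0$. It is smooth, and it is $S^1$-invariant by uniqueness.

Multiplied by $r^2$, equation \eqref{rho} says that $e^\rho\cdot K(rw)\in Y$. In polar coordinates the map $p\mapsto e^\rho\cdot K(p)$ is
$$(r,w)\longmapsto\Big(r\,\|e^\rho\cdot w\|,\ \frac{e^\rho\cdot w}{\|e^\rho\cdot w\|}\Big).$$
This map is equivariant and smooth up to $r=0$. Along $r=0$ it is the identity, and the $r$-derivative of its first component is $1$. So it is a local diffeomorphism at every boundary point. By Lemma \ref{IFT} it is a diffeomorphism between invariant neighborhoods of the boundaries. Let $\kappa$ be the induced map of $S^1$-quotients. Since $e^\rho\in\C^*$, we have $\kappa[p]=\C^*\cdot K(p)$ in the interior. Finally, the isomorphism $N\to\cH'_T\oplus\bar\cH''_T$ is complex linear because it is $S^1$-equivariant.
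\end{proof}

\section{The holomorphic model theorem}

\subsection{Linear theory along the circle of reductions}\label{lineartheory}

Write $\slg(E)=\C\tau\oplus V$ with $V=L'\oplus L''$, where $L'=\mathrm{Hom}(L^\perp,L)$ and $L''=\mathrm{Hom}(L,L^\perp)$. These line bundles are topologically non-trivial, because $2c\neq c_1(E)$. Unless another bundle is indicated, $\Omega^0$ and $\Omega^{0,q}$ denote forms with values in $\slg(E)$. For a $(0,1)$-form with values in a line bundle, $|\alpha|^2=i\Lambda(\alpha^*\wedge\alpha)$.

Let $\cA^{0,1}$ be the complex affine space of semiconnections on $E$ with determinant $\cD$, not necessarily integrable. The group $\Gamma(X,\mathrm{SL}(E))$ acts on it by $\gamma\cdot\eta=\gamma\circ\eta\circ\gamma^{-1}$. Fix $k\geq3$. We complete connections and 1-forms in $L^2_k$, gauge transformations in $L^2_{k+1}$, and the targets of first order operators on 1-forms in $L^2_{k-1}$.

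Let $d_z=\partial_z+\db_z$ be the covariant derivative of $A_z$. The operators $\partial_z$ and $\db_z$ both depend holomorphically on $z$, and they are $G$-equivariant. We have $\db_z=\db_0+z\theta$, where $\theta:=\vartheta^{0,1}\tau$. Conjugation by the constant matrix $e^{\sigma\tau}$, $\sigma\in\C$, commutes with $d_z$. It acts on $L'$ by $e^{2\sigma}$ and on $L''$ by $e^{-2\sigma}$.

Let $\cL_z$ be the holomorphic structure which $\db_z$ defines on $L$. The class of $\vartheta^{0,1}$ spans $H^1(X,\mathcal O_X)$, so $z\mapsto[\cL_z]$ identifies $\C/\Z$ with $\Pic^c(X)$. Since $u(x_0)=1$, the $\Z$-quotient of the family $(\cL_z)$ is $\mathscr L$. Likewise the $\Z$-quotient of the family $(V,\db_z)$ is $\mathscr L'\oplus\mathscr L''$.

Define a complex linear functional on $\Omega^{0,1}$ and a real affine function on $\cA^{0,1}$ by
$$\ell(\alpha):=\int_Xi\,\partial\alpha_{11}\wedge\omega=i\int_X(\Lambda\partial_z\alpha)_{11}\,\vol,\qquad\mu(\eta):=\mathrm{Re}\,\ell(\eta-\db_0).$$
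For every $z$ we have
\begin{equation}\label{ell}
\ell(\db_z\xi)=0\ \text{ for all }\xi\in\Omega^0,\qquad\ell(\alpha)=0\ \text{ if }\Lambda\partial_z\alpha=0.
\end{equation}
The first identity is the Gauduchon condition.

Let $b_0$ be the connection induced by $A_0$ on $L$, so that $\Lambda F_{b_0}=\frac12\Lambda F_a$. The unitary connection on $L$ with $(0,1)$-part $\eta_{11}$ is $b=b_0+v-\bar v$, where $v=(\eta-\db_0)_{11}$. Therefore
\begin{equation}\label{mu}
\mu(\eta)=\frac i2\int_X\big(F_b-\tfrac12F_a\big)\wedge\omega,\qquad\text{and in particular}\quad\mu(\db_z)=f(\cL_z).
\end{equation}
Thus $f(\cL_z)=\mathrm{Re}(z\,\ell(\theta))$. This function vanishes on $\R$ and is not constant, so $\ell(\theta)\in i\R\setminus\{0\}$. It follows that $T=\R/\Z$, that $k_\lambda(t)=[A_t]$, and that $B=\Sigma/\Z$ for a horizontal strip $\Sigma\supset\R$. The generator of $\Z$ increases the function $\ell(\eta-\db_0)/\ell(\theta)$ by $1$, so $\Z$ acts freely and properly on $\cA^{0,1}$ and on $\cA$. We may decrease $\varepsilon$ freely, since this replaces $\hat Q$ by a neighborhood of its boundary.

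Put $P_z:=\Lambda\partial_z\db_z$ and $\mg:=\{\xi\in\Omega^0\mid\int_X\xi_{11}\,\vol=0\}$. The space $\mg$ is a $G$-invariant complement of $\C\tau$ in $\Omega^0$.

\begin{lm}\label{linear}
For $t\in\R$ the operator $P_t$ is invertible on $\Omega^0(V)$, and the map
$$\C\oplus\mg\to\Omega^0,\qquad(x,\xi)\mapsto\Lambda\partial_t(x\theta-\db_t\xi)$$
is an isomorphism.
\end{lm}

\begin{proof}
The curvature of $A_t$ on $\slg(E)$ is annihilated by $\Lambda$, so $P_t=-\Lambda\db_t\partial_t$. If $P_t\xi=0$, it follows that $i\Lambda\partial\db|\xi|^2=|d_t\xi|^2$. The left side has integral zero by the Gauduchon condition. Hence $\xi$ is parallel, and $\xi\in\C\tau$ because $L'$ and $L''$ are non-trivial.

Up to a constant factor, $P_t$ has the symbol of a Laplacian, so it has index $0$. Its image therefore has codimension $1$. By \eqref{ell} this image is the hyperplane $\int_X\xi_{11}\vol=0$. The hyperplane does not contain $\Lambda\partial_t\theta$, since $\ell(\theta)\ne0$. This proves the second claim. The first follows because $P_t$ preserves the splitting $\C\tau\oplus V$.
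\end{proof}

Consider the operator
$$D_z:=(\db_z,\Lambda\partial_z):\Omega^{0,1}(V)\to\Omega^{0,2}(V)\oplus\Omega^0(V),\qquad\HH_z:=\ker D_z.$$
It is elliptic, since $\Lambda\partial_z$ has the symbol of $\db^*$ up to a constant factor.

\begin{lm}\label{harmonic}
If $\varepsilon$ is small, there is a holomorphic $G$-equivariant family $(\Pi_z)_{z\in\Sigma}$ of projections of $\Omega^{0,1}(V)$ onto $\HH_z$ which preserve the splitting $V=L'\oplus L''$. Taking Dolbeault classes identifies the resulting holomorphic bundle $\HH/\Z$ over $B$ with $\cH$. Over $T$, the metric of $\cH$ corresponds to the $L^2$-metric defined by $h$.
\end{lm}

\begin{proof}
Let $t\in\R$. The $(0,2)$-part of $d_t^+(\alpha-\alpha^*)$ is $\db_t\alpha$, so regularity implies that $\db_t:\Omega^{0,1}(V)\to\Omega^{0,2}(V)$ is onto. Since $P_t$ is invertible on $\Omega^0(V)$, the operator $D_t$ is onto. Hence $D_tD_t^*$ is invertible.

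The operators $D_zD_{\bar z}^*$ and $P_z|_{\Omega^0(V)}$ depend holomorphically on $z$. They are periodic up to conjugation and invertible on $\R$, so they are invertible on a thin strip $\Sigma$. Put
$$\Pi_z:=\id-D_{\bar z}^*\,(D_zD_{\bar z}^*)^{-1}D_z.$$
These projections have the stated properties.

For $z\in\Sigma$ the invertibility of the two operators shows that $H^0(V,\db_z)=H^2(V,\db_z)=0$. So $\cH$ is locally free with fibers $H^1(V,\db_z)$, by Grauert's theorem. The invertibility of $P_z$ also shows that each class in $H^1(V,\db_z)$ has exactly one representative in $\HH_z$.

Locally, $\HH$ is generated by sections $z\mapsto\Pi_z\alpha$ with $\alpha$ smooth. By elliptic regularity such a section is a smooth form on $\Sigma\times X$. It is holomorphic in $z$ and $\db_z$-closed along $X$, hence $\db$-closed on $\Sigma\times X$. It therefore defines a holomorphic section of the direct image, and the identification is holomorphic.

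For real $t$, the Chern connection of $(V,\db_t)$ for the metric induced by $h$ is $d_t$, which satisfies $\Lambda F=0$. So this is the Hermite--Einstein metric used in Section \ref{flips}.
\end{proof}

\begin{lm}\label{H1}
For $t\in\R$, the map $(x,y)\mapsto x\vartheta\tau+y-y^*$ induces an isomorphism $\R\oplus\HH_t\to H^1_{A_t}$.
\end{lm}

\begin{proof}
The deformation complex is the sum of its diagonal and off-diagonal parts. A scalar 1-form killed by $d^+$ is closed, by Stokes' theorem. So the diagonal part contributes $H^1(X,i\R)=\R[\vartheta]$.

An element of the off-diagonal part has the form $\alpha-\alpha^*$ with $\alpha\in\Omega^{0,1}(V)$. By Lemma \ref{linear} we can write uniquely $\alpha=y+\db_t\xi$ with $\Lambda\partial_ty=0$ and $\xi\in\Omega^0(V)$. The equation $d_t^+(\alpha-\alpha^*)=0$ means that $\db_ty=0$ and
$$0=\Lambda\partial_t\db_t\xi-\Lambda\db_t\partial_t\xi^*=P_t(\xi+\xi^*).$$
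Equivalently, $y\in\HH_t$ and $\xi^*=-\xi$. In that case $\alpha-\alpha^*=y-y^*+d_t\xi$. By the uniqueness of $(y,\xi)$, this form is exact only if $y=0$.
\end{proof}

\subsection{The holomorphic map $K$}

We write $\alpha^V$ for the off-diagonal part of $\alpha\in\Omega^{0,1}$.

\begin{pr}\label{K}
There are a $G$-invariant open neighborhood $\cU$ of $\{\db_t\}_{t\in\R}$ in $\cA^{0,1}$ and a holomorphic $G$-equivariant map $(z,\xi,\alpha):\cU\to\Sigma\times\mg\times\Omega^{0,1}$ such that
\begin{equation}\label{gauge}
\eta=e^{\xi}\cdot(\db_z+\alpha),\qquad\Lambda\partial_z\alpha=0\qquad\text{for all }\eta\in\cU.
\end{equation}
The map
$$K:\cU\to\cH,\qquad K(\eta):=[z,\Pi_z\alpha^V]$$
is holomorphic, $\Z$-invariant and $S^1$-equivariant. Moreover:
\begin{enumerate}
\item At $\db_t$ one has $(z,\xi,\alpha)=(t,0,0)$. If $\dot\xi\in\mg$ and $\Lambda\partial_t\dot\alpha=0$, the derivative of $(z,\xi,\alpha)$ at $\db_t$ in the direction $\dot z\theta-\db_t\dot\xi+\dot\alpha$ is $(\dot z,\dot\xi,\dot\alpha)$.
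\item For every $\eta_0\in\cU$, one has $K(\gamma\cdot\eta)\in\C^*\cdot K(\eta)$ for all $(\gamma,\eta)$ close to $(\id,\eta_0)$ in $\Gamma(X,\mathrm{SL}(E))\times\cU$.
\end{enumerate}
\end{pr}

\begin{proof}
The map $(\xi,\sigma)\mapsto e^\xi e^{\sigma\tau}$ from $\mg\times\C$ to $\Gamma(X,\mathrm{SL}(E))$ is a local biholomorphism at $(0,0)$. Let $\mg_0$ be the set of those $\xi$ for which it is a local biholomorphism at $(\xi,0)$. This is a $G$-invariant open neighborhood of $0$ in $\mg$. Consider the holomorphic $G$-equivariant map
$$\Psi:\Sigma\times\mg_0\times\Omega^{0,1}\to\cA^{0,1}\times\Omega^0,\qquad\Psi(z,\xi,\alpha):=\big(e^\xi\cdot(\db_z+\alpha),\ \Lambda\partial_z\alpha\big).$$
Its derivative at $(t,0,0)$ is
$$(\dot z,\dot\xi,\dot\alpha)\mapsto(\dot z\theta-\db_t\dot\xi+\dot\alpha,\ \Lambda\partial_t\dot\alpha).$$
Eliminating $\dot\alpha$ and using Lemma \ref{linear}, we see that this derivative is invertible. By Lemma \ref{IFT}, $\Psi$ maps a $G$-invariant open neighborhood $\mathcal V$ of $\R\times\{(0,0)\}$ biholomorphically onto an open set. Put
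$$\cU:=\{\eta\mid(\eta,0)\in\Psi(\mathcal V)\},\qquad(z,\xi,\alpha)(\eta):=(\Psi|_{\mathcal V})^{-1}(\eta,0).$$
This gives \eqref{gauge} and (1). The holomorphy and equivariance of $K$ follow from Lemma \ref{harmonic}.

For (2), let $(z,\xi,\alpha)$ be the triple of $\eta$. By the choice of $\mg_0$ we can write $\gamma e^\xi=e^{\xi_1}e^{\sigma\tau}$, where $(\xi_1,\sigma)$ tends to $(\xi(\eta_0),0)$ as $(\gamma,\eta)$ tends to $(\id,\eta_0)$. Put $\alpha_1:=e^{\sigma\tau}\alpha e^{-\sigma\tau}$. Since $e^{\sigma\tau}$ commutes with $d_z$,
$$\gamma\cdot\eta=e^{\xi_1}\cdot(\db_z+\alpha_1),\qquad\Lambda\partial_z\alpha_1=0.$$
For $(\gamma,\eta)$ close to $(\id,\eta_0)$ the triple $(z,\xi_1,\alpha_1)$ lies in $\mathcal V$, so it is the triple of $\gamma\cdot\eta$. Hence $K(\gamma\cdot\eta)=e^{2\sigma}\cdot K(\eta)$.
\end{proof}

\subsection{The Chern--Weil identity}

Let $A$ be an instanton. Let $b$ be the connection which it induces on $L$, and let $\beta'\in\Omega^{0,1}(L')$, $\beta''\in\Omega^{0,1}(L'')$ be the off-diagonal entries of $\db_A$. Then
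$$(F_A)_{11}=F_b+(\beta'-\beta''^*)\wedge(\beta''-\beta'^*).$$
Since $\Lambda(F_A)_{11}=\frac12\Lambda F_a$, we obtain
$$i\Lambda\big(F_b-\tfrac12F_a\big)=|\beta''|^2-|\beta'|^2.$$
Integrating and using \eqref{mu} gives the exact identity
\begin{equation}\label{CW}
\mu(\db_A)=\tfrac12\big(\|\beta''\|^2_{L^2}-\|\beta'\|^2_{L^2}\big).
\end{equation}

\begin{pr}\label{second}
Let $A(s)$ be a smooth path of instantons with $A(0)=A_t$ and $\dot A(0)=y-y^*+d_t\nu$, where $y\in\HH_t$ and $\nu\in\Omega^0(\su(E))$. Then
$$f\big(K(\db_{A(s)})\big)=s^2q(y)+O(s^3).$$
\end{pr}

\begin{proof}
The path $e^{s\nu}\cdot A(s)$ also consists of instantons, and its initial velocity is $y-y^*$. For small $s$ it gives the same values of $f\circ K$, by Proposition \ref{K}(2). So we may assume $\nu=0$.

Let $(z,\xi,\alpha)$ be the triple of $\db_{A(s)}$. By Proposition \ref{K}(1), its derivative at $s=0$ is $(0,0,y)$. Hence $\xi=O(s^2)$ and $\alpha=O(s)$, and \eqref{gauge} gives
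$$\db_{A(s)}=\db_z+e^\xi\alpha e^{-\xi}-(\db_ze^\xi)e^{-\xi}=\db_z+\alpha-\db_z\xi+O(s^3).$$
By \eqref{ell}, the functional $\ell$ annihilates both $\alpha$ and $\db_z\xi$. Together with \eqref{mu}, this shows that
$$\mu(\db_{A(s)})=\mu(\db_z)+O(s^3)=f\big(K(\db_{A(s)})\big)+O(s^3).$$
On the other hand, the off-diagonal part of $\db_{A(s)}$ is $sy+O(s^2)$. So \eqref{CW} gives $\mu(\db_{A(s)})=s^2q(y)+O(s^3)$.
\end{proof}

\subsection{The construction of the diffeomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde Z$ be the slice which defines $\hat\cM_\lambda$. Shrink it so that $\db_A\in\cU$ for all $A\in\tilde Z$. Then $A\mapsto K(\db_A)$ induces a smooth $S^1$-equivariant map $K:Z\to\cH$ which is the identity on $T=\R/\Z$.

By (S1) and Lemma \ref{H1}, the tangent vectors of $\tilde Z$ at $A_t$ have the form $x\vartheta\tau+y-y^*+d_t\nu$, and $(x,y)\in\R\oplus\HH_t$ are linear coordinates on $\Tan_{A_t}\tilde Z$. By Proposition \ref{K}(1), $dK$ maps such a vector to $(x,y)$. This is condition (i) of Proposition \ref{rescale}, and Proposition \ref{second} gives condition (ii).

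We obtain a diffeomorphism $\kappa:\mathcal O_\lambda\to O$ between neighborhoods of the boundaries in $\hat\cM_\lambda$ and $\hat Q$. On the boundary it is an isomorphism of projective bundles covering $[A_t]\mapsto t$, which is $k_\lambda^{-1}$. So $\chi:=\kappa^{-1}$ satisfies (1).

To prove (2) it suffices to show that the differential of $\kappa$ is complex linear at interior points. Let $A\in\tilde Z$ represent such a point. Then $K(\db_A)\notin B$. Near $\db_A$, let $\mathsf K$ be the composition of $K$ with the projection $\cH\setminus B\to(\cH\setminus B)/\C^*$. The map $\mathsf K$ is holomorphic on an open subset of $\cA^{0,1}$, and $\kappa[A']=\mathsf K(\db_{A'})$ for $A'\in\tilde Z$ close to $A$.

By Proposition \ref{K}(2), the differential $d\mathsf K$ at $\db_A$ vanishes on $\db_A\Omega^0$, the tangent space of the complex gauge orbit. So it induces a complex linear map on $H^1(\slg(E),\db_A)$. By (S2), every tangent vector of $\cM$ at $[A]$ is represented by some $\dot A\in\Tan_A\tilde Z$, and $d\kappa[\dot A]=d\mathsf K(\dot A^{0,1})$. By (KH), $d\kappa$ is complex linear.
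\end{proof}

\begin{re}
The proof gives the boundary map explicitly: $\chi$ sends the line through $y=(y',y'')\in\HH_t$ to the line through the class of $y-y^*$ in $H^1_{A_t}$. Collapsing the fibers of the two boundaries also recovers \cite[Corollary 1.2]{Te2}: there is a homeomorphism between neighborhoods of $T$ in $Y/S^1$ and of $\cT_\lambda$ in $\cM$ which extends $k_\lambda$ and is biholomorphic away from the circles.
\end{re}

\section{Appendix}

This appendix contains two standard facts. The second is needed only to make the definition of $\hat\cM_\lambda$ self-contained.

\subsection{The inverse function theorem along a compact set}

\begin{lm}\label{IFT}
Let $\Phi:M\to M'$ be a smooth $S^1$-equivariant map between Hausdorff Banach manifolds, possibly with boundary. Let $C\subset M$ be a compact invariant set. Suppose that $\Phi$ is injective on $C$ and is a local diffeomorphism at every point of $C$. Then $\Phi$ maps an invariant open neighborhood of $C$ diffeomorphically onto an open set.

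The same holds with $G$ in place of $S^1$, provided that $\Z$ acts freely and properly on $M$ and $M'$, and that $C/\Z$, instead of $C$, is compact.
\end{lm}

\begin{proof}
The pairs $(p,p')$ with $p=p'$ or $\Phi(p)\neq\Phi(p')$ form a neighborhood of the compact set $C\times C$. This neighborhood contains $U\times U$ for some open set $U\supset C$, and $\Phi$ is injective on $U$. We can shrink $U$ so that $\Phi$ is a local diffeomorphism on it and, since $S^1$ is compact, so that it is invariant. For the second statement, apply the first to $M/\Z\to M'/\Z$ and take preimages.
\end{proof}

\subsection{Existence of slices}\label{existence}

We use the following compactness property of the gauge action \cite[Section 4.2]{DK}. If $C_n$ and $\gamma_n\cdot C_n$ are convergent sequences in $\cA$, with $\gamma_n$ unitary, then $(\gamma_n)$ has a convergent subsequence.

\begin{pr}
Slices in the sense of Definition \ref{slice} exist.
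\end{pr}

\begin{proof}
Put $\kg:=\mg\cap\Omega^0(\su(E))$. Let $W_t$ be the $L^2$-orthogonal complement of $\R\vartheta\tau\oplus d_t\kg$ in $\Omega^1(\su(E))$. By Hodge theory the spaces $W_t$ form a smooth $G$-equivariant bundle $W$ over $\R$. The map
$$\Phi:\kg\times W\to\cA,\qquad\Phi(\xi,t,w):=e^\xi\cdot(A_t+w)$$
has invertible derivative at the points $(0,t,0)$. By Lemma \ref{IFT} it is a diffeomorphism on an invariant neighborhood of this line.

By regularity, $d_t^+:W_t\to\Omega^2_+(\su(E))$ is onto. Hence the instantons $A_t+w$ with $(t,w)$ close to the zero section of $W$ are regular, and they form a $G$-invariant submanifold $\tilde Z$ satisfying (S1). Moreover, $\Phi$ identifies a neighborhood of the line in $\kg\times\tilde Z$ with an open subset of the manifold of regular instantons. In particular, after shrinking, $Z/S^1\to\cM$ is an open map.

We claim that, after shrinking $\tilde Z$ again, a unitary gauge transformation which maps a point of $\tilde Z$ into $\tilde Z$ comes from $G$. If not, then after translating by $\Z$ and passing to a subsequence we find $C_n\to A_t$ and $C_n'\to A_{t'}$ in $\tilde Z$, and $\gamma_n\to\gamma$, such that $C_n'=\gamma_n\cdot C_n$ and no $\gamma_n$ comes from $G$. The limit $\gamma$ maps $A_t$ to $A_{t'}$. It preserves $L$, which is the only parallel line subbundle of class $c$. So $\gamma=\diag(\varphi,\varphi^{-1})$ with $-\varphi^{-1}d\varphi=(t'-t)\vartheta$, and therefore $\gamma$ comes from $G$. For large $n$ write $\gamma_n=e^{\xi_n}e^{i\sigma_n\tau}\gamma$, with $\xi_n\to0$ in $\kg$ and $\sigma_n\to0$ in $\R$. Both $C_n'$ and $e^{i\sigma_n\tau}\gamma\cdot C_n$ lie in $\tilde Z$, so the injectivity of $\Phi$ forces $\xi_n=0$. This is a contradiction.

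The claim shows that $Z/S^1\to\cM$ is injective. By Lemma \ref{H1}, $S^1$ acts by scalars on the normal bundle $\cH'_T\oplus\bar\cH''_T$ of $T$ in $Z$. So it acts freely on $Z\setminus T$ near $T$, and by the claim the corresponding instantons are irreducible. Finally, $(\xi,\sigma)\mapsto e^\xi e^{i\sigma\tau}$ is a chart of the unitary gauge group at $\id$. The product structure given by $\Phi$ then shows that $(Z\setminus T)/S^1\to\cM$ is a local diffeomorphism. This proves (S2).
\end{proof}

\end{document}
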